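# Strict monotonicity of the Dirichlet-to-Neumann operator for rough conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_\gamma$ be the Dirichlet-to-Neumann operator of a scalar conductivity $\gamma$ on a bounded domain in $\mathbb R^d$ whose boundary has finite $(d-1)$-dimensional Hausdorff measure. We prove that $\gamma_1\le\gamma_2$ and $D_{\gamma_1}=D_{\gamma_2}$ imply $\gamma_1=\gamma_2$ if one of the two conductivities has bounded variation, or belongs to $H^{1/2}$, or is Hölder continuous of order larger than $1/4$. The other one need only be measurable, and data on a small part of the boundary suffice. Unique continuation is replaced by a weaker principle: at frequency $\tau$, smallness propagates for all solutions in a subspace of codimension $o(\tau^{d-1})$.

## 1 Introduction

Fix $d\ge2$ and a bounded connected open set $\Omega\subset\mathbb R^d$ whose boundary $\Gamma$ has finite $(d-1)$-dimensional Hausdorff measure $\sigma$. Arendt and ter Elst [AE1] constructed the Dirichlet-to-Neumann operator of the Laplacian in this generality. Here the conductivity is rough as well, and we ask whether the operator notices every increase of the conductivity. This is the basic detection question in Calderón's inverse problem.

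A **conductivity** is a measurable function $\gamma\colon\mathbb R^d\to[M^{-1},M]$, for some $M\ge1$. As in [AE1], a function $\varphi\in L_2(\Gamma)$ is a **trace** of $u\in H^1(\Omega)$ if $(u,\varphi)$ is a limit in $H^1(\Omega)\times L_2(\Gamma)$ of pairs $(u_n,u_n|_\Gamma)$ with $u_n\in H^1(\Omega)\cap C(\overline\Omega)$. Set
$$\mathcal E_\gamma(\varphi)=\inf\Big\{\int_\Omega\gamma\,|\nabla u|^2:\varphi\text{ is a trace of }u\Big\}.$$
This is the closed form of a positive self-adjoint operator $D_\gamma$ on $L_2(\Gamma)$, see [AE2]. For $\gamma=1$ one obtains the operator of [AE1]. If $W\subset\mathbb R^d$ is open, we write **$D_{\gamma_2}\le D_{\gamma_1}$ on $W$** if $\mathcal E_{\gamma_2}(\psi|_\Gamma)\le\mathcal E_{\gamma_1}(\psi|_\Gamma)$ for all $\psi\in C_c^\infty(W)$. Equality on $W$ is defined in the same way.

We call $\gamma$ **tame** on an open set $G$ if every point of $G$ is the centre of a ball $B$ on which at least one of the following holds.

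- **(T1)** $\gamma|_B$ has bounded variation.
- **(T2)** There is a $p\in[1,4)$ such that $\int_B|\gamma(x+y)-\gamma(x)|^p\,dx=o(|y|)$ as $y\to0$.

Conductivities in $W^{1,1}$, in $H^{1/2}$, or in $C^\alpha$ with $\alpha>1/4$ are tame (Section 8). These exponents do not depend on the dimension.

We prove three theorems.

**A. Strict monotonicity.**

**Theorem 1.1.** *Let $W\subset\mathbb R^d$ be open and let $G\subset\Omega\cup W$ be open and connected, with $G\not\subset\overline\Omega$. Let $\gamma_1,\gamma_2$ be conductivities, at least one of which is tame on $G$. If $\gamma_1\le\gamma_2$ a.e. on $G\cap\Omega$ and $D_{\gamma_2}\le D_{\gamma_1}$ on $W$, then $\gamma_1=\gamma_2$ a.e. on $G\cap\Omega$.*

No order or regularity is assumed outside $G$. Full data correspond to $W=\mathbb R^d$. For local data one takes for $W$ a ball, however small, which meets both $\Omega$ and $\mathbb R^d\setminus\overline\Omega$. We call such a ball a **window**. Thus a tame medium cannot shield any set of positive measure from any window.

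**B. Inclusions and differences which change sign.** The freedom in the choice of $G$ lets one locate inclusions and relax the order condition.

**Theorem 1.2.** *Let $W$ be a window and let $\gamma$ be tame on $G=\Omega\cup W$.*

*(a) Let $K\subset\Omega$ be compact with $G\setminus K$ connected, let $\beta>0$ and let $\kappa\colon\mathbb R^d\to[0,\beta]$ be measurable. Then $\kappa=0$ a.e. on $\Omega\setminus K$ if and only if $D_{\gamma+\kappa}\le D_{\gamma+\beta1_K}$ on $W$.*

*(b) Let $\tilde\gamma$ be a conductivity. Suppose there are finitely many hyperplanes such that on each component of their complement either $\tilde\gamma\ge\gamma$ a.e. or $\tilde\gamma\le\gamma$ a.e. If $D_{\tilde\gamma}=D_\gamma$ on $W$, then $\tilde\gamma=\gamma$ a.e. on $\Omega$.*

**C. Propagation of smallness up to small codimension.** Both theorems rest on a result about the equation itself. Let $\mathcal H(G)$ be the space of all $u\in H^1(G)$ with $\operatorname{div}(\gamma\nabla u)=0$ weakly on $G$.

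**Theorem 1.3.** *Let $\gamma$ be tame on a connected open set $G$ and let $G_1,G_2\Subset G$ be open and non-empty. Then there are a $C>0$ and, for all large $\tau$, subspaces $\mathcal H_\tau\subset\mathcal H(G)$ of codimension $o(\tau^{d-1})$ such that*
$$\|u\|_{H^1(G_2)}\le e^{C\tau}\|u\|_{H^1(G_1)}+e^{-\tau}\|u\|_{H^1(G)}\tag{1}$$
*for all $u\in\mathcal H_\tau$.*

Without the restriction to $\mathcal H_\tau$ this would be a three balls inequality and would imply unique continuation. Theorem 1.3 allows exceptional solutions, but bounds their number. A set of positive measure carries at least $c\,\tau^{d-1}$ independent radiating sources of frequency $\tau$, so they cannot all be exceptional.

For $d=2$ the full Dirichlet-to-Neumann operator determines every bounded measurable conductivity on a simply connected domain [AP], so the main interest lies in $d\ge3$. There, uniqueness without an order condition was proved for piecewise analytic [KV], smooth [SU] and Lipschitz [HT], [CR] conductivities, and in $W^{1,d}$ for $d\in\{3,4\}$ [Hab]. Statements like Theorems 1.1 and 1.2 belong to the monotonicity method, see [KSS], [Ike], [Geb] and [HU]. The published proofs known to us need unique continuation, which is available for $\gamma\in W^{1,d}$ [Wol] and for piecewise Lipschitz $\gamma$. It fails for Hölder continuous matrix coefficients [Pli], [Mil].

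We take the spaces $X_\zeta$ below and the idea of averaging over $\zeta$ from Haberman and Tataru [HT], and the duality argument of Section 7 from Gebauer [Geb]. Mollifying the Liouville transform, and combining a linear Carleman weight with an inversion (cf. [KRS]), are known devices. The new step is to count the small singular values of the conjugated operator rather than to invert it. We do not prove uniqueness for arbitrary unordered pairs, and we do not claim that the exponent $1/4$ is optimal.

Section 2 contains a Schatten class estimate which does not involve $\gamma$. In Sections 3 and 4 we count singular values under (T2) and (T1) and derive a Carleman inequality. Theorem 1.3 is proved in Section 5. Section 6 treats sources on a set of positive measure, and Section 7 contains the proofs of Theorems 1.1 and 1.2. Examples are in Section 8.

Solutions and sources are real. The auxiliary Hilbert spaces in Sections 2–4 are complex.

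## 2 An averaged Schatten class estimate

Let $\mathcal S_p$ denote the Schatten class. We often use the following fact. If $T\in\mathcal S_p$ and $\varepsilon>0$, then
$$\|Tx\|\le\varepsilon\|x\|\quad\text{on a subspace of codimension at most }\varepsilon^{-p}\|T\|_{\mathcal S_p}^p.\tag{2}$$

Let $Z=\{\zeta\in\mathbb R^d:1\le|\zeta|\le2\}$ and fix $R\ge4$. For $\zeta\in Z$ and $\xi\in\mathbb R^d$ set
$$P_\zeta(\xi)=(\xi+i\zeta)\cdot(\xi+i\zeta)=|\xi|^2-|\zeta|^2+2i\,\xi\cdot\zeta,\qquad m_\zeta=|P_\zeta|^{-1/2}\,1_{B(0,R)}.$$
The zero set of $P_\zeta$ is a $(d-2)$-dimensional sphere, along which $P_\zeta\colon\mathbb R^d\to\mathbb C$ is a submersion. Hence
$$\sup_{\zeta\in Z}\|m_\zeta\|_p<\infty\qquad\text{for all }p\in[1,4).\tag{3}$$

**Lemma 2.1.** *Let $p\in(2,4)$. There is a $C>0$ such that for all $k\in\mathbb R^d\setminus\{0\}$*
$$\int_Z\int_{\mathbb R^d}m_\zeta(\xi)^p\,m_\zeta(\xi+k)^p\,d\xi\,d\zeta\le C\,|k|^{-2}.$$

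**Proof.** We may assume that $k=(\kappa,0,\dots,0)$ with $0<\kappa\le2R$. Write $z=\xi+i\zeta=(z_1,z')$ and set $u=z\cdot z$ and $v=u+\kappa(2z_1+\kappa)$. We have to integrate $|uv|^{-p/2}$ over a bounded subset of $\mathbb C^d$ on which $|z|\ge1$.

If $|z'|<1/2$, then $|u|\ge|z_1|^2-|z'|^2\ge1/2$. By (3) this part of the integral is bounded, which suffices since $\kappa\le2R$.

Otherwise $|z_j|\ge(2\sqrt d)^{-1}$ for some $j\ge2$. Fix all variables except $z_1$ and $z_j$. The holomorphic map $(z_1,z_j)\mapsto(u,v)$ is at most two-to-one and has real Jacobian $16\kappa^2|z_j|^2$. The estimate follows because $|uv|^{-p/2}$ is locally integrable on $\mathbb C^2$. $\square$

For a bounded vector field $Y$ with compact support let $T_\zeta Y$ be the integral operator on $L_2(\mathbb R^d)$ with kernel
$$m_\zeta(\xi)\;\widehat{\operatorname{div}Y}(\xi-\eta)\;m_\zeta(\eta).$$

**Proposition 2.2.** *Let $p\in(2,4)$. There is a $C>0$ such that $\int_Z\|T_\zeta Y\|_{\mathcal S_p}^p\,d\zeta\le C\,\|Y\|_p^p$ for all such $Y$.*

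**Proof.** For $0\le\operatorname{Re}s\le1$ define $T^{(s)}_\zeta Y$ in the same way, with $m_\zeta$ replaced by $|P_\zeta|^{-sp/4}1_{B(0,R)}$.

Let $\operatorname{Re}s=0$. Up to unitary factors and a constant, $T_\zeta^{(s)}Y$ equals $\sum_j\Pi(\partial_jY_j-Y_j\partial_j)\Pi$. Here $Y_j$ acts by multiplication and $\Pi$ is the projection onto frequencies in $B(0,R)$. So $\|T^{(s)}_\zeta Y\|\le C\|Y\|_\infty$.

For every $s$ in the strip the new multiplier is dominated by $Cm_\zeta^{p/2}$. Lemma 2.1 therefore gives
$$\int_Z\|T^{(s)}_\zeta Y\|_{\mathcal S_2}^2\,d\zeta\le C\int|k|^2\,|\widehat Y(k)|^2\,|k|^{-2}\,dk=C\|Y\|_2^2.$$
The same domination shows that $s\mapsto T^{(s)}Y$ is continuous on the strip and holomorphic in its interior, with values in $L_2(Z;\mathcal S_2)$. The spaces $L_q(Z;\mathcal S_q)$ form a complex interpolation scale [PX]. Stein interpolation at $s=2/p$ proves the proposition. $\square$

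## 3 A Carleman inequality up to small codimension

In this section and the next, $\gamma$ is a conductivity which equals $1$ outside a compact set. Constants depend only on $d$ and $M$, and on $p$ where it occurs. We write $\gamma^\tau(x)=\gamma(x/\tau)$ and
$$\omega_p(\gamma)=\sup_{|y|\le1}\|\gamma(\cdot+y)-\gamma\|_p.$$
Then
$$\omega_p(\gamma^\tau)^p=\tau^d\sup_{|y|\le1/\tau}\|\gamma(\cdot+y)-\gamma\|_p^p.\tag{4}$$

Fix an even function $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$. Set
$$g=\rho*\gamma,\qquad b=\frac\gamma g-1,\qquad q=\tfrac12\nabla\log g,\qquad\delta(x)=\int_{|y|<1}|\gamma(x+y)-\gamma(x)|\,dy.$$
Then $\delta$ is bounded and compactly supported, $\|\delta\|_p\le C\omega_p(\gamma)$, and $|b|+|q|\le C\delta$.

Let $\zeta\in Z$. Let $X_\zeta$ be the Hilbert space of all $U$ whose Fourier transform is a function with
$$\|U\|^2:=\int|P_\zeta|\,|\widehat U|^2<\infty.$$
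Write $U=U_l+U_h$ with $\widehat{U_l}=1_{B(0,R)}\widehat U$. Then $\|U_h\|_{H^1}\le C\|U\|$, and (3) gives $\|\partial^\alpha U_l\|_\infty\le C_\alpha\|U\|$ for all $\alpha$. Define bounded forms on $X_\zeta$ by
$$\mathfrak r(U,V)=\int b\,(\nabla-\zeta)U\cdot(\nabla+\zeta)\overline V-\int(1+b)\,q\cdot\nabla(U\overline V)+\int(1+b)|q|^2\,U\overline V,$$
$$\mathfrak a(U,V)=\int P_\zeta\,\widehat U\,\overline{\widehat V}+\mathfrak r(U,V).$$
If both $U$ and $V$ are in $H^1$, or if one of them has compact support, then
$$\mathfrak a(U,V)=\int(1+b)\,(\nabla-\zeta-q)U\cdot(\nabla+\zeta-q)\overline V=\int\gamma\,\nabla w\cdot\nabla\overline v,\tag{5}$$
where $w=g^{-1/2}e^{-\zeta\cdot x}U$ and $v=g^{-1/2}e^{\zeta\cdot x}V$.

Since $1+b\ge M^{-2}$ and $\|U_h\|_2\le R^{-1}\|\nabla U_h\|_2$, we can fix $R$ and $c_0\in(0,\frac14]$, depending only on $d$ and $M$, such that
$$\operatorname{Re}\mathfrak a(U_h,U_h)\ge4c_0\|U_h\|^2.\tag{6}$$
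Define $\Theta U$ by $\widehat{\Theta U}=(P_\zeta/|P_\zeta|)\,\widehat{U_l}$. Then $\|\Theta U\|=\|U_l\|$ and
$$\mathfrak a(U,\Theta U)=\|U_l\|^2+\mathfrak r(U,\Theta U).\tag{7}$$

The Kato–Seiler–Simon inequality states that $\|f(x)k(-i\nabla)\|_{\mathcal S_p}\le\|f\|_p\|k\|_p$ for $p\ge2$ ([Sim], Theorem 4.1). Together with (3) it gives
$$\big\|U\mapsto f\,\partial^\alpha U_l\big\|_{\mathcal S_p(X_\zeta,L_2)}\le C\|f\|_p\qquad(|\alpha|\le1,\ 2\le p<4).\tag{8}$$

Let $A$ be the bounded operator on $X_\zeta$ with $(AU,V)=\mathfrak a(U,V)$. For $\eta>0$ let $n(\gamma,\zeta,\eta)$ be the dimension of the spectral subspace of $|A|$ for the interval $[0,\eta]$.

**Proposition 3.1.** *Let $p\in(2,4)$ and let $Z_0\subset Z$ have positive measure. Then there is a $\zeta\in Z_0$ such that*
$$n(\gamma,\zeta,c_0)\le C\,|Z_0|^{-1}\,\omega_p(\gamma)^p.$$

**Proof.** Write $\omega=\omega_p(\gamma)$. Define the operator $K$ on $X_\zeta$ by
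$$(KU,V)=\mathfrak r(U_l,V_h)+\mathfrak r(U_h,V_l)+\mathfrak r(U_l,V_l).$$
If $V=\Theta U+U_h$, then $\|V\|=\|U\|$ and $\mathfrak a(U,V)=\|U_l\|^2+\mathfrak a(U_h,U_h)+(KU,V)$. So (6) gives
$$\|AU\|\ge4c_0\|U\|-\|KU\|.$$
It therefore suffices to find a $\zeta\in Z_0$ such that $\|KU\|\le2c_0\|U\|$ on a subspace of the stated codimension.

We first write $b$ as a divergence plus a quadratic term. Set
$$Y_0(x)=\int\!\!\int_0^1\rho(y)\,y\,\big(\gamma(x-sy)-\gamma(x)\big)\,ds\,dy.$$
Then $\|Y_0\|_p\le\omega$. Since $\rho$ is even, $\operatorname{div}Y_0=\gamma-g$. Hence
$$b=\operatorname{div}(Y_0/g)+2\,(Y_0/g)\cdot q.$$
Insert this in the first integral of $\mathfrak r(U_l,V_l)$, and use $-\int q\cdot\nabla(U_l\overline{V_l})=\int(\operatorname{div}q)\,U_l\overline{V_l}$ in the second. Then $(KU,V)$ becomes a sum of a fixed number of terms of the following three types, with bounded constant coefficients and $|\alpha|,|\beta|\le1$.

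1. Terms $\int f\,\partial^\alpha U_l\,\partial^\beta\overline{V_h}$ or $\int f\,\partial^\alpha U_h\,\partial^\beta\overline{V_l}$ with $\|f\|_p\le C\omega$. By (8) the associated operator has $\mathcal S_p$-norm at most $C\omega$.
2. Terms $\int f_1f_2\,\partial^\alpha U_l\,\partial^\beta\overline{V_l}$ with $\|f_1\|_p,\|f_2\|_p\le C\omega$. By (8) and Hölder's inequality the associated operator has $\mathcal S_{p/2}$-norm at most $C\omega^2$.
3. Terms $\int(\operatorname{div}Y)\,\partial^\alpha U_l\,\partial^\beta\overline{V_l}$ with $Y=Y_0/g$ or $Y=q$. The associated operator is $T_\zeta Y$, composed on both sides with uniformly bounded operators.

The two fields $Y$ do not depend on $\zeta$. By Proposition 2.2 there is a $\zeta\in Z_0$ such that $\|T_\zeta Y\|^p_{\mathcal S_p}\le C|Z_0|^{-1}\omega^p$ for both. Now apply (2) to each term, with a sufficiently small fixed $\varepsilon$. $\square$

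The next lemma turns a bound on $n$ into a weighted inequality.

**Lemma 3.2.** *Let $\zeta\in Z$, $\eta>0$, $\tau,t\ge1$ and $x_1\in\mathbb R^d$, and set $\phi(x)=e^{\tau\zeta\cdot(x-x_1)}$. Let $B$ be a ball of radius at most $1$ and let $S\subset B$ be measurable. Consider the real vector space of all*
$$(w,F,F',f)\in H^1(\mathbb R^d)\times L_2(S)^d\times L_2(B)^d\times L_2(B)$$
*such that $w=0$ outside $B$ and*
$$\int\gamma\nabla w\cdot\nabla v=\int(F+F')\cdot\nabla v+\int fv\qquad(v\in C_c^\infty(\mathbb R^d)).$$
*It has a subspace of codimension at most $2n(\gamma^\tau,\zeta,\eta)+C\tau^d|S|\,t^{-2}$ on which*
$$\|\phi w\|_{L_2(S)}+\|\phi\nabla w\|_{L_2(S)}\le\frac{Ct}\eta\Big(t\,\|\phi F\|_2+\tau^{d/2}\big(\|\phi F'\|_2+\|\phi f\|_2\big)\Big).$$

**Proof.** We may assume that $x_1=0$. Let $g$, $q$ and $A$ be formed with $\gamma^\tau$. For a bounded measurable set $Q$ define $J_Q\colon X_\zeta\to L_2(Q)^{1+d}$ by $J_QV=(V,\nabla V)|_Q$. By (8) with $p=2$, the operator $J_Q$ is the sum of an operator of norm at most $C$ and an operator of Hilbert–Schmidt norm at most $C|Q|^{1/2}$. Hence $\|J_{\tau B}\|\le C\tau^{d/2}$. By (2), each of $J_{\tau S}$ and $J_{\tau S}^*$ has norm at most $Ct$ on a subspace of codimension at most $C\tau^d|S|t^{-2}$.

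The functions
$$\tilde w=w(\cdot/\tau),\quad\tilde F=\tau^{-1}F(\cdot/\tau),\quad\tilde F'=\tau^{-1}F'(\cdot/\tau),\quad\tilde f=\tau^{-2}f(\cdot/\tau)$$
satisfy the equation with $\gamma^\tau$. They have compact support, so all $v\in H^1_{\rm loc}$ are allowed as test functions. Set $U=g^{1/2}e^{\zeta\cdot x}\tilde w$. By (5),
$$AU=J_{\tau S}^*\Phi+J_{\tau B}^*\Phi',$$
where
$$\Phi=g^{-1/2}e^{\zeta\cdot x}\big((\zeta-q)\cdot\tilde F,\ \tilde F\big),\qquad\Phi'=g^{-1/2}e^{\zeta\cdot x}\big(\tilde f+(\zeta-q)\cdot\tilde F',\ \tilde F'\big).$$
Require that $U$ is orthogonal to the spectral subspace of $|A|$ for $[0,\eta]$, and that $U$ and $\Phi$ lie in the two subspaces above. These linear conditions have at most the stated real codimension. They imply
$$\|J_{\tau S}U\|\le Ct\,\|U\|\le\frac{Ct}\eta\|AU\|\le\frac{Ct}{\eta}\big(t\|\Phi\|+\tau^{d/2}\|\Phi'\|\big).$$
Undoing the dilation and using $\tau\ge1$ gives the claim. $\square$

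## 4 Conductivities of bounded variation

If $\gamma$ has jumps, then Proposition 3.1 and (4) give only $O(\tau^{d-1})$. To improve this we show that a flat interface produces no kernel.

**Lemma 4.1.** *Let $\gamma_\infty$ be a conductivity which is constant on each side of a hyperplane through $0$. Let $g=\rho*\gamma_\infty$ and $U\in X_\zeta$. If $w=g^{-1/2}e^{-\zeta\cdot x}U$ satisfies $\operatorname{div}(\gamma_\infty\nabla w)=0$ on $\mathbb R^d$, then $U=0$.*

**Proof.** Choose coordinates $(x',s)$ such that $\gamma_\infty=\gamma_\pm$ for $\pm s>0$ and $\zeta=(\zeta',\zeta_d)$ with $\zeta_d\ge0$. Let $\tilde U(\xi',s)$ be the Fourier transform of $U$ in $x'$. The projection of the zero set of $P_\zeta$ to $\mathbb R^{d-1}$ is a null set. So for a.e. $\xi'$ the function $|P_\zeta(\xi',\xi_d)|$ is comparable to $1+\xi_d^2$, and $\tilde U(\xi',\cdot)\in H^1(\mathbb R)$.

For $\gamma_\infty$ the coefficients in the first integral in (5) are bounded and depend only on $s$. Since $U,\nabla U\in L_\infty+L_2$, this integral vanishes for all Schwartz functions $V$. Testing with tensor products shows that, for a.e. $\xi'$, the function $y(s)=g^{-1/2}e^{-\zeta_ds}\,\tilde U(\xi',s)$ satisfies
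$$(\gamma_\infty y')'=\mu^2\gamma_\infty y,\qquad e^{\zeta_ds}y\in L_2(\mathbb R).$$
Here $\mu^2=(\xi'+i\zeta')\cdot(\xi'+i\zeta')$ and $\operatorname{Re}\mu\ge0$.

Square integrability forces $y(s)=a\,e^{-\mu s}$ for $s>0$. Suppose that $a\ne0$. Then $\operatorname{Re}\mu>\zeta_d$. Square integrability at $-\infty$ and continuity at $0$ then force $y(s)=a\,e^{\mu s}$ for $s<0$. Continuity of $\gamma_\infty y'$ gives $\gamma_-=-\gamma_+$, which is impossible. So $a=0$, and $y=0$ by uniqueness for the ordinary differential equation. $\square$

**Proposition 4.2.** *Suppose that $\gamma-1\in BV(\mathbb R^d)$ and let $\zeta\in Z$. Then $n(\gamma^\tau,\zeta,1/\tau)=o(\tau^{d-1})$ as $\tau\to\infty$.*

**Proof.** Let $\delta$, $\mathfrak a$, $\mathfrak r$ and $A$ be formed with $\gamma^\tau$. Let $N_\tau$ be the spectral subspace of $|A|$ for $[0,1/\tau]$. Define $T\colon X_\zeta\to L_2(\mathbb R^d)^{1+d}$ by $TU=\delta^{1/2}(U_l,\nabla U_l)$. By (8) and (4),
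$$\|T\|_{\mathcal S_2}^2\le C\|\delta\|_1\le C\tau^{d-1}|D\gamma|(\mathbb R^d).\tag{9}$$

**Step 1.** We show that $\|T|_{N_\tau}\|^2_{\mathcal S_2}=o(\tau^{d-1})$. Summing over an orthonormal basis of $N_\tau$ gives $\|T|_{N_\tau}\|^2_{\mathcal S_2}=\int\delta\,k_\tau$, where
$$k_\tau(x)=\sum_{|\alpha|\le1}\sup\{|\partial^\alpha U_l(x)|^2:U\in N_\tau,\ \|U\|\le1\}.$$
The functions $k_\tau$ are continuous and uniformly bounded. For continuous $k\ge0$ one has
$$\int|\gamma(x+z)-\gamma(x)|\,k(x)\,dx\le|z|\int_0^1\!\!\int k(y-sz)\,d|D\gamma|(y)\,ds.$$
After a dilation this gives
$$\int\delta\,k_\tau\le C\tau^{d-1}\int\Big(\sup_{B(\tau y,1)}k_\tau\Big)\,d|D\gamma|(y).\tag{10}$$

For $|D\gamma|$-a.e. $y$ the functions $\gamma(y+\cdot/\tau)$ converge in $L_{1,\rm loc}$ to a conductivity $\gamma_\infty$ as in Lemma 4.1, possibly a constant one. This is the Federer–Vol'pert theorem, combined with the fact that $|D\gamma|$ vanishes on sets of $(d-1)$-dimensional measure zero ([AFP], Theorem 3.78 and Lemma 3.76).

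Fix such a $y$. Let $\tau_j\to\infty$ and let $U_j\in N_{\tau_j}$ with $\|U_j\|\le1$. Along a subsequence the translates $U_j(\tau_jy+\cdot)$ converge weakly in $X_\zeta$, hence weakly in $H^1_{\rm loc}$, to some $U$. The translated coefficients $b$ and $q$ are uniformly bounded and converge in $L_{1,\rm loc}$ to those of $\gamma_\infty$. Moreover, $|\mathfrak a(U_j,V)|\le\tau_j^{-1}\|V\|$ for all $V$. Passing to the limit in (5) with compactly supported test functions shows that $U$ satisfies the hypothesis of Lemma 4.1. So $U=0$.

The low frequency parts of the translates and their derivatives are equicontinuous. Hence they tend to $0$ locally uniformly. It follows that $\sup_{B(\tau y,1)}k_\tau\to0$, and dominated convergence in (10) completes Step 1.

**Step 2.** Let $t\ge1$. By (2), (9) and Step 1, the space $N_\tau$ has a subspace of codimension at most
$$Ct^{-2}\tau^{d-1}|D\gamma|(\mathbb R^d)+t^4\,o(\tau^{d-1})$$
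on which $\|T\Theta U\|\le t\|U\|$ and $\|TU\|\le t^{-2}\|U\|$. Let $U$ be in this subspace with $\|U\|=1$. We use the bound
$$|\mathfrak r(U,V)|\le C\int\delta\,(|U|+|\nabla U|)(|V|+|\nabla V|).$$
Since $\mathfrak a(U_h,U_h)=\mathfrak a(U,U_h)-\mathfrak r(U_l,U_h)$, it follows from (6) that $\|U_h\|\le C(\tau^{-1}+t^{-2})$. Then (7) gives
$$\|U_l\|^2\le\tau^{-1}+C\big(\|TU\|+\|U_h\|\big)\|T\Theta U\|\le C(t\tau^{-1}+t^{-1}).$$
If $t$ is large and $\tau\ge t^2$, this contradicts $\|U\|=1$. So the subspace is trivial, and
$$\limsup_{\tau\to\infty}\tau^{1-d}\dim N_\tau\le Ct^{-2}|D\gamma|(\mathbb R^d).$$
Let $t\to\infty$. $\square$

## 5 Propagation of smallness

Conductivities are bounded, so we may always take $p\in(2,4)$ in (T2). For $|y|\le\lambda$, compare both $\gamma(x+y)$ and $\gamma(x)$ with $\gamma(z)$ and average over $z\in B(x,\lambda)$. This shows that, up to shrinking $B$, Condition (T2) is equivalent to
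$$\iint_{x,z\in B,\ |x-z|<\lambda}|\gamma(x)-\gamma(z)|^p\,dx\,dz=o(\lambda^{d+1})\qquad(\lambda\to0).\tag{11}$$
Consequently (T2), like (T1), is preserved by smooth changes of variables and by multiplication with smooth functions.

**Proof of Theorem 1.3.** For open sets $G',G''\Subset G$ write $G'\rightsquigarrow G''$ if the conclusion of the theorem holds for this pair. Since $\tau$ may be replaced by a fixed multiple of itself, this relation is transitive and is stable under finite unions on the right. Let $O$ be the union of all $G''$ with $G_1\rightsquigarrow G''$. Then $G_1\subset O$, and $G_1\rightsquigarrow G''$ for every open $G''\Subset O$. We have to show that $O=G$.

Suppose not. Since $G$ is connected, there are a point $e\in G\setminus O$ and a closed ball with $e$ on its boundary, all of whose other points are in $O$. After a translation and a dilation this is the closed unit ball.

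Let $I(x)=x/|x|^2$. If $u\in\mathcal H(G)$, then $\tilde u=u\circ I$ is a solution near $e$ for the conductivity $\tilde\gamma(x)=|x|^{4-2d}\gamma(I(x))$. The open set $\tilde O=I(O\setminus\{0\})$ contains $\{x:|x|\ge1\}\setminus\{e\}$. Choose $r\in(0,\frac18)$ such that $B(e,4r)\Subset I(G\setminus\{0\})$ and $\tilde\gamma$ satisfies (T1) or (T2) on this ball. Let $\theta\in C_c^\infty(B(e,3r))$ with $0\le\theta\le1$ and $\theta=1$ on $B(e,2r)$, and set $\gamma_*=\theta\tilde\gamma+1-\theta$.

Let $K=\{x:r\le|x-e|\le2r\}$. Then $K\setminus\tilde O$ is a compact subset of the open unit ball. So there is an $\varepsilon\in(0,r)$ such that
$$K_1:=\{x\in K:(x-e)\cdot e\ge-2\varepsilon\}\subset\tilde O.$$
Set $Z_0=\{\zeta\in Z:|\zeta-e|<\varepsilon\}$. For $\zeta\in Z_0$ the function $\zeta\cdot(x-e)$ is at most $1$ on $K$, at most $-\varepsilon$ on $K\setminus K_1$, and at least $-\varepsilon/2$ on $B(e,\varepsilon/4)$.

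There are $\zeta_\tau\in Z_0$ such that $n(\gamma_*^\tau,\zeta_\tau,1/\tau)=o(\tau^{d-1})$. In case (T2) this follows from Proposition 3.1 and (4), and in case (T1) from Proposition 4.2.

Let $\chi\in C_c^\infty(B(e,2r))$ with $\chi=1$ on $B(e,r)$. Apply Lemma 3.2 to $\gamma_*$, with $S=B=B(e,2r)$, $t=\tau$, $\eta=1/\tau$ and
$$(w,F,F',f)=(\chi\tilde u,\ 0,\ \tilde\gamma\,\tilde u\,\nabla\chi,\ -\tilde\gamma\,\nabla\tilde u\cdot\nabla\chi).$$
This quadruple depends linearly on $u$. So on a subspace of $\mathcal H(G)$ of codimension $o(\tau^{d-1})$ one has
$$\|\tilde u\|_{H^1(B(e,\varepsilon/4))}\le C\tau^{2+d/2}\Big(e^{2\tau}\|\tilde u\|_{H^1(K_1)}+e^{-\varepsilon\tau/2}\|\tilde u\|_{H^1(K)}\Big),$$
with $C$ independent of $u$ and $\tau$. Choose an open set $G'$ with $I(K_1)\subset G'\Subset O$ and replace $\tau$ by $4\tau/\varepsilon$. It follows that $G_1\rightsquigarrow G'\rightsquigarrow I(B(e,\varepsilon/4))$. Hence $e\in O$, a contradiction. $\square$

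## 6 Sources on a set of positive measure

We first show that a small dipole in an almost homogeneous medium is visible nearby.

**Lemma 6.1.** *For every $\varepsilon>0$ there are $\eta,C_1>0$, depending only on $\varepsilon$, $d$ and $M$, with the following property. Let $x\in\mathbb R^d$, $\ell>0$ and $\gamma_0\in[M^{-1},M]$, and let $E$ be measurable with*
$$\int_{B(x,4\ell)}|\gamma-\gamma_0|+|B(x,\ell)\setminus E|\le\eta\,\ell^d.\tag{12}$$
*Let $e$ be a unit vector and $a\in\mathbb R$. If $w\in H^1(B(x,4\ell))$ satisfies $\operatorname{div}(\gamma\nabla w)=\operatorname{div}(a\,1_{E\cap B(x,\ell)}\,e)$, then*
$$a^2\ell^d\le C_1\int_{B(x+3\ell e,\ell)}|\nabla w|^2+\varepsilon\int_{B(x,4\ell)}|\nabla w|^2.$$

**Proof.** We may assume that $x=0$, $\ell=1$ and $a=1$, that $e$ is the first basis vector, and that $w$ has mean zero. Suppose that the claim fails with $\eta=1/j$ and $C_1=j$ for all $j\in\mathbb N$. The corresponding functions $w_j$ are bounded in $H^1(B(0,4))$. Along a subsequence they converge weakly to some $w$, and the conductivities converge boundedly a.e. to a constant $\gamma_0$. Then $\gamma_0\Delta w=\partial_11_{B(0,1)}$ and $\nabla w=0$ on $B(3e,1)$.

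The function $w$ is harmonic on the connected set $B(0,4)\setminus\overline{B(0,1)}$, so it is constant there. Test the equation with a function which equals the first coordinate near $\overline{B(0,1)}$. This gives $|B(0,1)|=\gamma_0\int\partial_1w=0$, a contradiction. $\square$

**Proposition 6.2.** *Let $\gamma$ be tame on a connected open set $G$. Let $G_0\subset G$ be open and non-empty, and let $E\subset G$ have positive measure. Then there is no bounded linear map $F\mapsto w_F$ from $L_2(E)^d$ into $H^1(G)$ such that, for all $F$,*
$$\operatorname{div}(\gamma\nabla w_F)=\operatorname{div}F\ \text{ on }G\qquad\text{and}\qquad w_F=0\ \text{ on }G_0.$$

**Proof.** Suppose that such a map exists, with norm at most $C_0$. Take $\eta$ and $C_1$ from Lemma 6.1 with $\varepsilon=(2|B(0,1)|C_0^2)^{-1}$. We shall choose a large number $L$, then a small radius $r$, and finally let $\tau\to\infty$. The constants $c_1,C_2,\dots,C_5$ below are independent of $L$, $r$ and $\tau$.

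**Step 1. Localization.** There is a ball $B\subset G$ on which (T1) or (T2) holds and for which $|E\cap B|>0$. Let $x_0\in B$ be a density point of $E$. In case (T1) we also require that $|D\gamma|(B(x_0,r))=O(r^d)$, which holds for a.e. $x_0$, and we set $p=3$.

Let $r\le\frac14$ be so small that $B(x_0,6r)\subset B$, that $G_0\not\subset\overline{B(x_0,2r)}$, and that $|E\cap B(x_0,r)|>\frac12|B(x_0,r)|$. Let $\theta\in C_c^\infty(B(x_0,5r))$ with $0\le\theta\le1$ and $\theta=1$ on $B(x_0,4r)$, and set $\gamma_*=\theta\gamma+1-\theta$.

Since $p>1$, the increments of $\theta$ contribute only $o(\tau^{d-1})$ to (4). The increments of $\gamma$ contribute $o(\tau^{d-1})$ in case (T2), and at most $C\tau^{d-1}|D\gamma|(B(x_0,6r))$ in case (T1). So Proposition 3.1 provides $\zeta=\zeta_\tau\in Z$ with
$$2n(\gamma_*^\tau,\zeta,c_0)\le C_2\,r^d\,\tau^{d-1}+o(\tau^{d-1}).\tag{13}$$

**Step 2. Many radiating sources.** Set $e=\zeta/|\zeta|$ and $\ell=L/\tau$. Consider the points $x\in E\cap B(x_0,r)$ for which (12) holds with $\gamma_0=\gamma(x)$. By the Lebesgue differentiation theorem they fill at least half of $B(x_0,r)$ if $\tau$ is large. By Fubini's theorem some hyperplane orthogonal to $e$ meets this set in $(d-1)$-dimensional measure at least $|B(x_0,r)|/(4r)$. Let $x_1,\dots,x_N$ be a maximal $8\ell$-separated subset of this intersection. Then
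$$N\ge c_1\,(r\tau/L)^{d-1}.\tag{14}$$

The balls $B(x_i,4\ell)$ are disjoint, and their union $S$ is contained in $B(x_0,2r)$ for large $\tau$. Set $S^+=\bigcup_iB(x_i+3\ell e,\ell)\subset S$. We may assume that $\eta<|B(0,1)|$. Then the fields $1_{E\cap B(x_i,\ell)}\,e$ span a space $\mathcal F$ of dimension $N$.

Let $F\in\mathcal F$. Sum the inequality of Lemma 6.1 over $i$. By the choice of $\varepsilon$ the last term can be absorbed, and we obtain
$$\|F\|_2\le C_3\,\|\nabla w_F\|_{L_2(S^+)}.\tag{15}$$

**Step 3. Most sources do not radiate.** If $F\in\mathcal F$, then $w_F$ solves the homogeneous equation on the connected open set $G\setminus\overline{B(x_0,2r)}$ and vanishes on a ball in this set. Let $\Sigma=\{x:3r<|x-x_0|<4r\}$. By Theorem 1.3,
$$\|w_F\|_{H^1(\Sigma)}\le C_0\,e^{-4\tau}\|F\|_2\tag{16}$$
on a subspace of $\mathcal F$ of codimension $o(\tau^{d-1})$.

Let $\chi\in C_c^\infty(B(x_0,4r))$ with $\chi=1$ on $B(x_0,3r)$. Apply Lemma 3.2 to $\gamma_*$ and the ball $B(x_0,4r)$, with spectral threshold $c_0$, with $t=L^d$, and with the quadruple
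$$(\chi w_F,\ F,\ \gamma\,w_F\nabla\chi,\ -\gamma\,\nabla w_F\cdot\nabla\chi).$$
Note that $\tau^d|S|\le CNL^d$. So by (13), both (16) and the inequality of Lemma 3.2 hold on a subspace $\mathcal F_0\subset\mathcal F$ of codimension at most
$$C_4L^{-d}N+C_2\,r^d\tau^{d-1}+o(\tau^{d-1}).\tag{17}$$

All $x_i-x_1$ are orthogonal to $\zeta$. Hence the weight $e^{\tau\zeta\cdot(x-x_1)}$ is at least $e^{2L|\zeta|}$ on $S^+$, at most $e^{L|\zeta|}$ on the support of $F$, and at most $e^{3\tau}$ on $\Sigma$. Combining Lemma 3.2 with (15) and (16) gives
$$\|F\|_2\le\big(C_5L^{2d}e^{-L}+o(1)\big)\|F\|_2\qquad(F\in\mathcal F_0)\tag{18}$$
as $\tau\to\infty$.

Choose $L$ such that $C_4L^{-d}\le\frac13$ and $C_5L^{2d}e^{-L}\le\frac12$. Then choose $r$ such that $C_2r^d\le\frac13c_1(r/L)^{d-1}$. For large $\tau$ the number (17) is smaller than $N$ by (14), so $\mathcal F_0\ne\{0\}$. This contradicts (18). $\square$

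## 7 The Dirichlet-to-Neumann operator

Let $V_0$ be the set of all $u\in H^1(\Omega)$ which have $0$ as a trace. It is a closed subspace of $H^1(\Omega)$ containing $C_c^\infty(\Omega)$. On a rough domain it may be larger than $H^1_0(\Omega)$, but the following property is all that we need.

**Lemma 7.1.** *If $u\in V_0$, then its extension by zero is in $H^1(\mathbb R^d)$, with gradient $1_\Omega\nabla u$.*

**Proof.** Let $f\in H^1(\Omega)\cap C(\overline\Omega)$ and $\varepsilon>0$. Split $\Gamma$ into finitely many Borel sets on which $f$ is almost constant, and cover each of them as in the definition of $\sigma$. By compactness this yields finitely many balls $B(x_i,r_i)$ which cover $\Gamma$, with $r_i<\varepsilon$ and
$$\sum_ir_i^{d-1}\le C\sigma(\Gamma)+1,\qquad\sum_ir_i^{d-1}\sup_{B(x_i,2r_i)\cap\Omega}|f|\le C\int_\Gamma|f|\,d\sigma+\varepsilon.$$
Let $\theta=\min_i\theta_i$, where $\theta_i(x)=\min\{1,(|x-x_i|/r_i-1)^+\}$. Then $\theta f$ has compact support in $\Omega$, so $\int_\Omega\theta\,\partial_jf=-\int_\Omega f\,\partial_j\theta$. As $\varepsilon\to0$ one has $\theta\to1$ in measure. Therefore
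$$\Big|\int_\Omega\partial_jf\Big|\le C\int_\Gamma|f|\,d\sigma.$$
Apply this to $f=u_nv$, where $v\in C_c^\infty(\mathbb R^d)$ and $(u_n,u_n|_\Gamma)\to(u,0)$. It follows that $\int_\Omega\partial_j(uv)=0$, which is the claim. $\square$

In particular the Poincaré inequality holds on $V_0$. Let $\psi\in C_c^\infty(\mathbb R^d)$. The functions with trace $\psi|_\Gamma$ form the set $\psi|_\Omega+V_0$. So the infimum $\mathcal E_\gamma(\psi|_\Gamma)$ is attained at a unique $u_\psi$. This function depends linearly on $\psi$ and satisfies $\int_\Omega\gamma\nabla u_\psi\cdot\nabla v=0$ for all $v\in V_0$.

The next proposition provides localized potentials in the sense of [Geb].

**Proposition 7.2.** *Let $W$ and $G$ be as in Theorem 1.1 and let $\gamma$ be tame on $G$. Let $E\subset G\cap\Omega$ have positive measure. Then for every $C>0$ there is a $\psi\in C_c^\infty(W)$ such that*
$$\int_E|\nabla u_\psi|^2>C\int_{\Omega\setminus G}|\nabla u_\psi|^2.$$

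**Proof.** Suppose not. Then there is a bounded operator $T\colon L_2(\Omega\setminus G)^d\to L_2(E)^d$ which maps $\nabla u_\psi|_{\Omega\setminus G}$ to $\nabla u_\psi|_E$ for all $\psi\in C_c^\infty(W)$. For $F\in L_2(E)^d$ set $H=F-T^*F$, where both terms are extended by zero. Then $\int_\Omega H\cdot\nabla u_\psi=0$ for all such $\psi$. Let $w_F\in V_0$ be the solution of
$$\int_\Omega\gamma\nabla w_F\cdot\nabla v=\int_\Omega H\cdot\nabla v\qquad(v\in V_0).\tag{19}$$

Both sides of (19) vanish for $v=u_\psi$. Since $\psi|_\Omega-u_\psi\in V_0$, the identity also holds for all $v\in C_c^\infty(W)$. By a partition of unity it holds for all $v\in C_c^\infty(\Omega\cup W)$.

Extend $w_F$ by zero. By Lemma 7.1 the map $F\mapsto w_F$ is bounded and linear into $H^1(G)$. Since $H=F$ on $G$, one has $\operatorname{div}(\gamma\nabla w_F)=\operatorname{div}F$ on $G$. Finally, $w_F=0$ on the non-empty open set $G\setminus\overline\Omega$. This contradicts Proposition 6.2. $\square$

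**Proof of Theorem 1.1.** Let $\psi\in C_c^\infty(W)$. Let $u_i$ be the minimizer for $\gamma_i$ and write $\mathcal E_i=\mathcal E_{\gamma_i}(\psi|_\Gamma)$. We use the monotonicity inequalities of [KSS] and [Ike]:
$$\mathcal E_2-\mathcal E_1\ge\int_\Omega(\gamma_2-\gamma_1)|\nabla u_2|^2,\qquad\mathcal E_2-\mathcal E_1\ge\int_\Omega\frac{\gamma_1}{\gamma_2}(\gamma_2-\gamma_1)|\nabla u_1|^2.$$
The first holds because $\mathcal E_1\le\int_\Omega\gamma_1|\nabla u_2|^2$. The second follows by expanding $\int_\Omega\gamma_2^{-1}|\gamma_2\nabla u_2-\gamma_1\nabla u_1|^2\ge0$ and using $\int_\Omega\gamma_1\nabla u_1\cdot\nabla u_2=\mathcal E_1$.

Suppose that $E=\{x\in G\cap\Omega:\gamma_2(x)-\gamma_1(x)\ge\varepsilon\}$ has positive measure for some $\varepsilon>0$. By assumption $\mathcal E_2\le\mathcal E_1$ and $\gamma_1\le\gamma_2$ on $G\cap\Omega$. Hence
$$\int_E|\nabla u_i|^2\le C\int_{\Omega\setminus G}|\nabla u_i|^2\qquad(i=1,2),$$
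with $C$ independent of $\psi$. For the index $i$ for which $\gamma_i$ is tame, this contradicts Proposition 7.2. $\square$

**Proof of Theorem 1.2.** (a) If $\kappa=0$ a.e. on $\Omega\setminus K$, then $\gamma+\kappa\le\gamma+\beta1_K$ a.e. on $\Omega$, and the inequality follows from the definition of $\mathcal E$. For the converse apply Theorem 1.1 on $G\setminus K$, with $\gamma_1=\gamma+\beta1_K$ and $\gamma_2=\gamma+\kappa$.

(b) Set $f=1_\Omega(\tilde\gamma-\gamma)$. Let $G_0$ be a component of $G\setminus\operatorname{supp}f$ which is not contained in $\overline\Omega$. We claim that $f$ takes both signs, on sets of positive measure, in every ball $B\subset G$ centred at a point $x\in G\cap\partial G_0$. Otherwise Theorem 1.1, applied on $G_0\cup B$, gives $f=0$ a.e. on $B$. This is impossible since $x\in\operatorname{supp}f$.

So $G\cap\partial G_0$ is contained in the union of the hyperplanes. Suppose that $x\in G\cap\partial G_0$ lies on exactly one of them. That hyperplane divides a small ball around $x$ into two open halves, neither of which meets $\partial G_0$. One half meets $G_0$ and is therefore contained in $G_0$. Then $f$ has only one sign in the ball, contrary to the claim.

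Thus $G\cap\partial G_0$ is contained in a finite union of affine subspaces of codimension two. Such a union does not disconnect $G$. Hence $G_0$ has full measure in $G$, and $f=0$ a.e. $\square$

**Remark 7.3.** We used only that $V_0$ is closed, contains $C_c^\infty(\Omega)$ and satisfies Lemma 7.1. The space $H^1_0(\Omega)$ always has these properties. So Theorems 1.1 and 1.2 also hold for the usual Dirichlet-to-Neumann form on $H^1(\Omega)/H^1_0(\Omega)$, for every bounded connected open set $\Omega$.

## 8 Examples

**Example 8.1 (Hölder conductivities).** Let $\gamma\in C^\alpha_{\rm loc}$ with $\alpha>1/4$. Then (T2) holds for every $p\in(1/\alpha,4)$. This includes nowhere differentiable media, for instance those with the regularity of Brownian paths.

**Example 8.2 (Sobolev conductivities).** Let $1<p<4$ and let $\gamma\in W^{1/p,p}_{\rm loc}$ be a conductivity. Then $|\gamma(x)-\gamma(z)|^p\,|x-z|^{-d-1}$ is locally integrable, and (11) follows by dominated convergence. So $\gamma$ is tame. The case $p=2$ is $H^{1/2}_{\rm loc}$. Conductivities in $W^{1,1}_{\rm loc}$ satisfy (T1).

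**Example 8.3 (Dense interfaces).** Let $E_1,E_2,\ldots$ be bounded sets of finite perimeter. Let $a_1,a_2,\ldots>0$ with $\sum_ja_j(1+\operatorname{Per}E_j)<\infty$. Then $\gamma=1+\sum_ja_j1_{E_j}$ satisfies (T1). The interfaces may cross each other and may be dense in $\Omega$. By Theorem 1.1, every non-trivial increase or decrease of $\gamma$ in $\Omega$ still changes the data in every window.
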